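\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[centering,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
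\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\ }

\title[Exponential mixing without the CLT]{Finite-order exponential mixing without the central limit theorem: all observables and all potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $R\ge2$ we construct $\calC^\infty$ diffeomorphisms with an invariant measure which is exponentially mixing of order $R$ but not of order $R+1$, and for which the central limit theorem fails for every centred H\"older observable that is not a coboundary. On a compact manifold of dimension at least three, this measure can be made the unique equilibrium state of any given continuous potential. This strengthens a theorem of Castro. On a closed connected manifold of dimension at least four and Euler characteristic zero, the diffeomorphism can be made uniquely ergodic, so that one example serves all potentials. Outside dimension three, no other closed connected manifold carries such an example.
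\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a diffeomorphism $T$ of a compact manifold $M$, an invariant probability $\mu$, and the Birkhoff sums $S_Nf:=\sum_{i=0}^{N-1}f\circ T^i$ of an observable with $\mu(f)=0$. We say that $f$ satisfies the central limit theorem (CLT) if $S_Nf/\sqrt N$ converges in law to a possibly degenerate Gaussian. This holds trivially when $f$ is a \emph{coboundary}, meaning that $f=u\circ T-u$ with $u\in L^2(\mu)$.

The system is \emph{exponentially mixing of order $s$} if, for each $0<\beta\le1$, there are $C,c>0$ such that
\begin{equation}\label{eq:mixing}
\Bigl|\mu\Bigl(\prod_{j=1}^sf_j\circ T^{t_j}\Bigr)-\prod_{j=1}^s\mu(f_j)\Bigr|\le Ce^{-c\min_j(t_{j+1}-t_j)}\prod_{j=1}^s\norm{f_j}_{\calC^\beta}
\end{equation}
for all $\beta$-H\"older $f_1,\dots,f_s$ and all integers $t_1<\dots<t_s$. When this holds for all $s$, every centred H\"older observable satisfies the CLT, by a theorem of Bj\"orklund and Gorodnik \cite{BG}. Bassols Cornudella and Castro \cite{BC} showed that no finite order is enough. Castro \cite[Theorem A]{C} then obtained counterexamples among unique equilibrium states, that is, unique maximisers of $h_\mu(T)+\mu(\varphi)$. Given $R\ge2$ and a continuous potential $\varphi$ on a compact manifold of dimension at least three, he constructs a $\calC^\infty$ diffeomorphism whose unique equilibrium state is exponentially mixing of order $R$ but not $R+1$, together with a smooth observable whose normalised sums have no Gaussian limit point.

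In that theorem the observable is specially chosen, and the diffeomorphism depends on a bound for the oscillation of $\varphi$. Our first result removes the first restriction.

\begin{maintheorem}\label{thm:A}
Let $M$ be a compact smooth manifold with $\dim M\ge3$. For every continuous $\varphi:M\to\R$, every integer $R\ge2$ and every $0<\eps\le1$, there is a $\calC^\infty$ diffeomorphism $T$ of $M$ such that $(T,\varphi)$ has a unique equilibrium state $\mu$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{a} $(T,\mu)$ is exponentially mixing of order $R$.
\item\label{b} There is a centred $f_0\in\calC^\infty(M)$, which is not a coboundary, such that \eqref{eq:mixing} fails for $s=R+1$ and $f_1=\dots=f_s=f_0$, whatever the constants $C,c>0$.
\item\label{c} For \emph{every} centred H\"older observable $f$ which is not a coboundary, the laws of $S_Nf/\sqrt N$ are tight, and each of their weak limit points $\lambda$ satisfies
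\[
\int_\R e^{|x|^\eps}\,d\lambda(x)=\infty .
\]
In particular, no limit point is Gaussian.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Thus the CLT holds only in the trivial case. The coboundaries form a proper closed subspace of the centred $\beta$-H\"older functions, by \ref{N:var} below. A change of normalisation does not help: by \ref{c} and the convergence of types theorem, for $f$ as in \ref{c} no subsequence of $(S_Nf-a_N)/b_N$ has a nondegenerate Gaussian limit.
\end{remark}

Our second result determines, in every dimension other than three, when the dependence on the potential can be removed as well.

\begin{maintheorem}\label{thm:B}
Let $M$ be a closed connected smooth manifold with $\dim M\ne3$, let $R\ge2$ be an integer and let $0<\eps\le1$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{B1} $\dim M\ge4$ and $\chi(M)=0$.
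\item\label{B2} $M$ carries a uniquely ergodic $\calC^\infty$ diffeomorphism whose invariant probability has positive entropy and satisfies \ref{a}--\ref{c}.
\item\label{B3} $M$ carries a $\calC^\infty$ diffeomorphism $T$ such that, for every continuous $\varphi$, the pair $(T,\varphi)$ has a unique equilibrium state, this state is exponentially mixing of order $R$, and some centred smooth observable fails the CLT for it.
\end{enumerate}
\end{maintheorem}

In \ref{B2}, the invariant probability is the equilibrium state of all potentials at once, and every orbit equidistributes to it. We do not know whether \ref{B2} or \ref{B3} can hold in dimension three.

\subsection{Mixing and the central limit theorem}
For smooth invariant measures, the question whether exponential mixing implies the CLT appears in \cite{DDKN}, and the question whether it implies exponential mixing of all orders appears in \cite{DKRH}. Maldonado and O'Hare \cite{MO} prove the second implication for SRB measures under a tail condition on Pesin sets, and they report a theorem of Castro which gives the first for SRB measures. The counterexamples of \cite{BC,C} all come from one stationary $\{-1,1\}$-valued process. The CLT is shown to fail for the observable which reads this process and, in \cite{BC}, for its small perturbations.

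\subsection{Processes with limited independence}
Stationary pairwise and $N$-tuplewise independent sequences without the CLT were found by Janson \cite{Ja} and by Bradley and Pruss \cite{BP}. The process of \cite{BC} adds exponential mixing by modifying a law at geometrically growing scales, along finitely dependent marker sets, without changing its low-order marginals. We follow this scheme. From \cite[Section 4]{C} we take two more ideas: restoring the marginals through the Hoeffding decomposition, and using such modifications to control empirical frequencies. In \cite{C} the frequencies are controlled relative to a base system, and the resulting subshift factors onto a full shift. We therefore build a new process.

\subsection{Unique ergodicity and plugs}
Unique ergodicity is compatible with positive entropy for subshifts \cite{HK} and for homeomorphisms of manifolds \cite{BCL}. These results give no rate of mixing for H\"older observables. In the smooth category, Lin and Tian \cite{LT} realise a subshift by a diffeomorphism whose other ergodic measures are Dirac masses. This is the realisation used in \cite{C}, and it suffices for Theorem~\ref{thm:A}. For Theorem~\ref{thm:B} the fixed points must be removed. We use a variant of Wilson's plug \cite{W}, with his device of cancelling two rotations against each other. One part of our plug is placed upstream of another, in the spirit of Kuperberg's self-insertion \cite{Ku}.

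\subsection{Strategy}
We begin with a finitely dependent process of large entropy and change its density at scales $d_0<d_1<\cdots$. The change at scale $d_k$ is invisible to any $R$ windows of radius $d_k$, which gives \ref{a}. Three kinds of change alternate. The first forces every long interval to contain a word with typical frequencies, and gives unique ergodicity. The second creates a polynomially small correlation of order $R+1$, and gives \ref{b}. The third makes $n$ blocks fluctuate together, with a probability comparable to a power of the probability that one block does so. The exponent does not depend on $n$, so iteration produces heavy tails. Doing this for a countable dense family of observables gives \ref{c}.

The subshift $Y$ so obtained is invariant under a time reversal. We use this symmetry to insert the suspension of $Y$ into a periodic flow, in such a way that every orbit stays periodic unless it belongs to a compact set whose recurrent points lie in the suspension. We then arrange for this compact set to replace all the periodic orbits of a Wilson plug. Inserting the plug in a nonsingular flow on $M$ leaves the suspension as the only recurrent set. Finally, a modified time-one map of the new flow has all its invariant measures on $Y$.

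\subsection{Organisation}
Section~\ref{sec:notation} states the symbolic theorem. Section~\ref{sec:markers} describes a single change of density, and Section~\ref{sec:Y} iterates it. The symbolic theorem is proved in Sections~\ref{sec:mixing} and~\ref{sec:limit}. Section~\ref{sec:smooth}, which uses only its statement, contains the smooth realisation and the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Notation and the symbolic theorem}\label{sec:notation}

\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=*]
\item \emph{Shifts.} Each finite alphabet $\calB$ comes with an involution $a\mapsto\bar a$, which is trivial on $\{0,1\}$. On $\calB^\Z$ we have the left shift $\sigma$ and the reversal $(Jx)_i:=\bar x_{-i}$, and $\sigma^tJ=J\sigma^{-t}$. A law is \emph{symmetric} if it is invariant under both $\sigma$ and $J$. Subsets of $\Z$ are identified with points of $\{0,1\}^\Z$. A sequence is \emph{reduced} if $x_{i+1}\ne\bar x_i$ for all $i$.

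\item\label{N:holder} \emph{Local and H\"older functions.} A function is \emph{$d$-local} if it depends only on the coordinates in $[-d,d]$. A function $F$ on a subshift $Y$ is H\"older if, for some $C$ and $0<\theta<1$, we have $|F(x)-F(y)|\le C\theta^d$ whenever $x$ and $y$ agree on $[-d,d]$. We write $\norm F_\theta$ for $\norm F_\infty$ plus the least such $C$, and we use these norms in \eqref{eq:mixing}. H\"older maps from $Y$ to a manifold are defined in the same way. Evaluating $F$ at one point of each cylinder gives a $d$-local $F'$ with $\norm{F'}_\theta\le\norm F_\theta$ and $|F-F'|\le\norm F_\theta\theta^d$ on $Y$.

\item \emph{Finite dependence.} A law is \emph{$d$-dependent} if its restrictions to $(-\infty,t]$ and $(t+d,\infty)$ are independent for every $t$. Splitting into clusters shows that the restrictions to finite sets at mutual distances greater than $d$ are then jointly independent.

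\item\label{N:var} \emph{Asymptotic covariance.} For H\"older observables of an exponentially mixing system put $\langle f,g\rangle:=\sum_{t\in\Z}\operatorname{Cov}(f,g\circ\sigma^t)$. This form is continuous in each H\"older norm, and $\norm{S_Nf}_2^2=N\langle f,f\rangle+O(1)$ for centred $f$. The sums $S_Nf$ are bounded in $L^2$ exactly when $f$ is a coboundary \cite{Br}. Hence a centred $f$ is a coboundary if and only if $\langle f,f\rangle=0$.
\end{enumerate}

\begin{theorem}\label{thm:symbolic}
Let $R\ge2$, $0<\eps\le1$ and $h_*>0$. There are a finite alphabet $\calA$, whose involution has no fixed point, and a $J$-invariant subshift $Y\subset\calA^\Z$ of reduced sequences with the following properties. The shift on $Y$ has no fixed point and has a unique invariant probability $\mu$. Moreover $h_\mu(\sigma)>h_*$, and $(\sigma,\mu)$ satisfies \ref{a}--\ref{c}, with a $0$-local function as $f_0$.
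\end{theorem}

\section{Marker sets and changes of density}\label{sec:markers}

The first lemma is a reflection-invariant version of the marker sets of \cite[Proposition 4.2]{BC}. It rests on the theorem of Holroyd and Liggett \cite[Theorems 1 and 4(i)]{HL} that there is a stationary $1$-dependent process with values in $\{1,2,3,4\}$, invariant in law under reflection, whose adjacent values always differ.

\begin{lemma}\label{lem:markers}
For every power of two $\ell$ there is a symmetric $28\ell$-dependent random set $\calM\subset\Z$, unbounded in both directions, whose consecutive points are at distances in $[\ell,2\ell)$. In particular $\P(0\in\calM)\ge1/(2\ell)$.
\end{lemma}

\begin{proof}
For $\ell=1$ take $\Z$. Given $\calM$ for $\ell$, colour its successive points by an independent copy of the Holroyd--Liggett process. The coloured set is symmetric. It is also $28\ell$-dependent: every interval $(t,t+28\ell]$ contains a point of $\calM$, so the sequences of colours to its left and to its right are independent of each other and of $\calM$.

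Keep the points whose colour exceeds the colours of both neighbours. Consecutive kept points are between two and six steps apart in $\calM$, so their distance lies in $[2\ell,12\ell)$. Subdivide each such gap into pieces with lengths in $[2\ell,4\ell)$, independently and uniformly among all ways of doing so. The set of endpoints is symmetric. Whether it contains $i$ is determined by the coloured set in $[i-14\ell,i+14\ell]$ and by independent variables attached to the sites of this interval. Hence it is $56\ell$-dependent.
\end{proof}

Let $P$ be a symmetric $d$-dependent law on $\calB^\Z$, and let $n\ge2$. Put
\[
t_j:=5d(2j-n-1)\quad\text{and}\quad g^{(j)}:=g\circ\sigma^{t_j},\qquad1\le j\le n .
\]
For $r\ge1$, a function $\rho\ge0$ on $\calB^\Z$ is an \emph{$r$-admissible density} if $\rho\circ J=\rho$ and $\rho-1$ is a finite linear combination of products $\prod_{j\in S}g_j^{(j)}$, where $\#S>r$ and the $g_j$ are $d$-local with $P(g_j)=0$.

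Let $\calM$ be given by Lemma~\ref{lem:markers} for the power of two $\ell\in[10nd,20nd)$. We call $m+t_1,\dots,m+t_n$ the \emph{sites} of the marker $m\in\calM$. Any two sites, of the same marker or not, are at least $10d$ apart. A set \emph{touches} a site if its distance to that site is at most $2d$. An interval of length at most $2d+1$ touches at most one site. The following rule will be used repeatedly.

\begin{lemma}\label{lem:delete}
Let $\rho$ be $r$-admissible, let $F$ depend on the coordinates in a finite set $W$, and let $\calM'\subset\calM$ be finite. If $W$ touches at most $r$ sites of $m\in\calM'$, then deleting the factor $\rho\circ\sigma^m$ does not change $P\bigl(F\prod_{m'\in\calM'}\rho\circ\sigma^{m'}\bigr)$.
\end{lemma}

\begin{proof}
Each product in $(\rho-1)\circ\sigma^m$ has a centred factor at an untouched site. Its coordinates are at distance greater than $d$ from those of $F$ and of all the other factors, so the product contributes zero.
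\end{proof}

It follows that the formula
\begin{equation}\label{eq:PM}
P^\calM(F):=P\Bigl(F\prod_{m\in\calM,\ \dist(m,W)\le5nd}\rho\circ\sigma^m\Bigr)
\end{equation}
is unchanged when $W$ is enlarged, and defines a probability on $\calB^\Z$. Let $P'$ be the law on $(\calB\times\{0,1\})^\Z$ of the pair $(\omega,\calM)$, where $\omega$ has conditional law $P^\calM$ given $\calM$.

\begin{proposition}\label{prop:step}
The law $P'$ is symmetric and $600nd$-dependent. Suppose that $F$ depends only on the restriction of $\omega$ to $s$ intervals of length at most $2d+1$. Then $P'(F)=P(F)$ if $s\le r$, and for every $s$,
\begin{equation}\label{eq:error}
|P'(F)-P(F)|\le\bigl((1+\norm{\rho-1}_\infty)^s-1\bigr)\norm F_\infty .
\end{equation}
\end{proposition}

\begin{proof}
Symmetry follows from $\sigma_*P^\calM=P^{\calM-1}$ and $J_*P^\calM=P^{-\calM}$. Let $F_-$ and $F_+$ be local functions of $(\omega,\calM)$ with coordinates in $(-\infty,t]$ and $(t+600nd,\infty)$ respectively. For fixed $\calM$, the integrands in \eqref{eq:PM} for $F_-$ and for $F_+$ involve only coordinates within $10nd$ of these half-lines. Hence $P^\calM(F_-F_+)=P^\calM(F_-)P^\calM(F_+)$. The two factors depend on $\calM$ in half-lines at distance greater than $590nd>28\ell$, so they are independent. This proves $600nd$-dependence.

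For the last two claims, Lemma~\ref{lem:delete} deletes all the factors of \eqref{eq:PM} if $s\le r$, and all but at most $s$ of them in general.
\end{proof}

\section{Construction of \texorpdfstring{$Y$}{Y}}\label{sec:Y}

Put $p:=\max\{R,4\}$, and fix an integer $n>p$ so large that
\begin{equation}\label{eq:n}
n/\sqrt\Lambda\ge(2p)^{1/\eps},\quad\text{where }\Lambda:=600^3(p+1)(R+1)n .
\end{equation}
Let $n_k$ equal $p+1$, $R+1$ or $n$ according as $k\equiv0$, $1$ or $2$; all congruences are modulo $3$. Define $d_0:=2$ and $d_{k+1}:=600n_kd_k$, so that $d_{k+3}=\Lambda d_k$.

\subsection{The initial law}
Let $q$ be an even integer, to be chosen in Proposition~\ref{prop:entropy}, and let
\[
\calA:=\{-1,1\}\times\{1,2,3\}\times\{1,\dots,q\},
\]
with the involution which changes the sign of the first entry. Take independent variables $a_i$, uniform on $[0,1]$, and $c_i$, uniform on $\{1,\dots,q\}$. Let $P_0$ be the law of the sequence
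\[
x_i:=\bigl(\operatorname{sign}(a_{i+1}-a_{i-1}),\ \text{the rank of $a_i$ among }a_{i-1},a_i,a_{i+1},\ c_i\bigr).
\]
It is symmetric and $2$-dependent, and it gives mass at most $q^{-N}$ to each word of length $N$. If $x_i$ and $x_{i+1}$ have the same rank, then $a$ is monotone on $[i-1,i+2]$, so they have the same sign. Thus $x$ is almost surely reduced. Let $f_0(x):=(-1)^{c_0}$. Then $f_0\circ J=f_0$, and the variables $f_0\circ\sigma^t$ are independent and centred under $P_0$.

\subsection{The densities}
We define symmetric $d_k$-dependent laws $P_k$ on $\calB_k^\Z$, where $\calB_k:=\calA\times\{0,1\}^k$. The law $P_{k+1}$ is obtained from $P_k$ by Proposition~\ref{prop:step}, with parameters $d_k$, $n_k$ and the density $\rho_k$ specified below. Functions on $\calB_k^\Z$ are also viewed as functions on the later spaces. The notations $t_j$, $g^{(j)}$ and $\calM$ refer to the level under discussion.

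Let $\calG$ be the countable set of rational-valued local functions on $\calA^\Z$. Choose weights $\lambda_g>0$ with $\sum_{g\in\calG}\lambda_g=1$ and $\lambda_{g\circ J}=\lambda_g$. If $g\in\calG$ is $(d_k/2)$-local, put
\[
U_{k,g}:=d_k^{-1/2}\sum_{|t|\le d_k/2}\bigl(g-P_k(g)\bigr)\circ\sigma^t ,
\]
and otherwise put $U_{k,g}:=0$. These functions are $d_k$-local, and $U_{k,g}\circ J=U_{k,g\circ J}$.

\smallskip\noindent\emph{Levels $k\equiv0$.} Define
\[
D_k:=\sum_{g\in\calG}\lambda_g\min\bigl\{1,d_k^{-1/2}|U_{k,g}|\bigr\},\qquad A_k:=\{D_k>2P_k(D_k)\}.
\]
Markov's inequality gives $\alpha_k:=P_k(A_k)\le\frac12$. Therefore
\[
\rho_k:=1-\prod_{j=1}^{p+1}\Bigl(\frac{\one_{A_k}-\alpha_k}{1-\alpha_k}\Bigr)^{(j)}
\]
takes values in $[0,2]$ and is $p$-admissible. It vanishes at $x$ if $\sigma^{t_j}x\in A_k$ for all $j$.

\smallskip\noindent\emph{Levels $k\equiv1$.} We have $P_k(f_0)=0$ by Proposition~\ref{prop:step}, and we take the $R$-admissible density
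\[
\rho_k:=1+d_k^{-3}\prod_{j=1}^{R+1}f_0^{(j)} .
\]

\smallskip\noindent\emph{Levels $k\equiv2$.} For $g\in\calG$ and $i\ge0$ define constants by
\[
H_{g,0}:=2,\qquad w_{g,i}:=\frac{2^{-i-2}\lambda_g}{(n+1)^pH_{g,i}^p},\qquad H_{g,i+1}:=\frac{20n}{w_{g,i}} .
\]
Since $\log H_{g,i+1}=p\log H_{g,i}+O_g(i+1)$, we have
\begin{equation}\label{eq:H}
\log H_{g,i}\le C_gp^i .
\end{equation}
The sets $I_k:=\{(g,i):w_{g,i}\ge1/k\}$ are finite and increase to the set of all pairs, and $H_{g,i}\le k$ on $I_k$. Along with the laws, we construct $d_k$-local functions $h_{k,g,i}$ on $\calB_k^\Z$ such that
\begin{equation}\label{eq:h}
0\le h_{k,g,i}\le H_{g,i},\qquad P_k(h_{k,g,i})=1,\qquad h_{k,g,i}\circ J=h_{k,g\circ J,i}.
\end{equation}
We take
\[
h_{k,g,0}:=1+\tfrac12\bigl(\sin U_{k,g}-P_k(\sin U_{k,g})\bigr).
\]
For $i\ge1$, the function $h_{k,g,i}$ is the one supplied at level $k-3$ by \eqref{eq:hnext} below, and is equal to $1$ if none is supplied. Define
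\[
\rho_k:=1+\sum_{(g,i)\in I_k}w_{g,i}\sum_{S\subset\{1,\dots,n\},\ \#S>p}\ \prod_{j\in S}(h_{k,g,i}-1)^{(j)} .
\]
Taken over all sets $S$, the inner sum would equal $\Pi_{g,i}:=\prod_{j=1}^nh_{k,g,i}^{(j)}$. The omitted terms have total absolute value at most $(n+1)^pH_{g,i}^p$. By the choice of $w_{g,i}$,
\begin{equation}\label{eq:rho}
\frac12+\sum_{(g,i)\in I_k}w_{g,i}\Pi_{g,i}\le\rho_k\le2+k^n .
\end{equation}
So $\rho_k$ is $p$-admissible, and $P_{k+1}$ is defined. For $(g,i)\in I_k$ put
\begin{equation}\label{eq:hnext}
u:=\sum_{m\in\calM,\ |m|\le d_k}\frac{w_{g,i}\Pi_{g,i}}{\rho_k}\circ\sigma^m,\qquad h_{k+3,g,i+1}:=\frac{u}{P_{k+1}(u)} .
\end{equation}
The sum has at most one term, so $0\le u\le1$ by \eqref{eq:rho}, and $u$ is $d_{k+1}$-local. Suppose that $\calM$ contains a point $m$ with $|m|\le d_k$, and that $F$ is a translate of a $d_k$-local function. In \eqref{eq:PM} the denominator of $u$ cancels the factor $\rho_k\circ\sigma^m$, and Lemma~\ref{lem:delete} deletes the other factors. Thus
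\begin{equation}\label{eq:u}
P_k^\calM(uF)=w_{g,i}\,P_k\bigl(F\cdot\Pi_{g,i}\circ\sigma^m\bigr).
\end{equation}
Taking $F=1$ gives $P_{k+1}(u)=w_{g,i}(2d_k+1)\P(0\in\calM)\ge w_{g,i}/(20n)$. The mean of $u$ is the same at later levels, by Proposition~\ref{prop:step}. Hence \eqref{eq:h} holds at level $k+3$, and the recursion is complete.

\subsection{The measure \texorpdfstring{$\mu$}{mu}}
All the $\rho_k$ are $R$-admissible. By Proposition~\ref{prop:step}, the mean under $P_k$ of a given local function is eventually constant. The limits define a symmetric law on $(\calA\times\{0,1\}^{\mathbb N})^\Z$. Its expectation $\E$ satisfies
\begin{equation}\label{eq:stable}
\E F=P_k(F)\quad\text{if $F:\calB_k^\Z\to\R$ depends on at most $R$ intervals of length $\le2d_k+1$.}
\end{equation}
Let $\mu$ be its marginal on $\calA^\Z$, and let $Y$ be the support of $\mu$. Then $Y$ is a $J$-invariant subshift. By \eqref{eq:stable} with $k=0$, it consists of reduced sequences, and
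\begin{equation}\label{eq:f0}
\E f_0=0,\qquad\E[f_0\cdot f_0\circ\sigma^t]=\one_{\{t=0\}} .
\end{equation}

\section{Mixing, unique ergodicity and entropy}\label{sec:mixing}

\begin{proposition}\label{prop:mixing}
The system $(\sigma,\mu)$ satisfies \ref{a} and \ref{b}.
\end{proposition}

\begin{proof}
Consider $R$ H\"older functions and $R$ times with least gap $\Delta$. We may assume $\Delta>3d_0$. Take the largest $k$ with $3d_k<\Delta$, so that $d_k\ge\Delta/(3\Lambda)$. Replace the functions by their $d_k$-local approximations from \ref{N:holder}. This changes the left side of \eqref{eq:mixing} by at most $2R\theta^{d_k}$ times the product of the norms. The translates of the approximations are independent under $P_k$, hence under $\mu$ by \eqref{eq:stable}. This proves \ref{a}.

For \ref{b}, let $k\equiv1$ and $F:=\prod_{j=1}^{R+1}f_0^{(j)}$. Then $P_k(F)=0$, and $\E F=P_{k+1}(F)$ by \eqref{eq:stable}. The set $\{t_1,\dots,t_{R+1}\}$ can touch all the sites of a marker $m$ only if $|m|\le2d_k$, and there is at most one such marker. Lemma~\ref{lem:delete}, $d_k$-dependence and \eqref{eq:f0} give
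\[
\E F=d_k^{-3}\sum_{|m|\le2d_k}\P(m\in\calM)\,P_k(f_0\cdot f_0\circ\sigma^m)^{R+1}=d_k^{-3}\,\P(0\in\calM)\ge\frac{d_k^{-4}}{40(R+1)} .
\]
The times $t_j$ are $10d_k$ apart, so \eqref{eq:mixing} fails. Finally, $\langle f_0,f_0\rangle=1$ by \eqref{eq:f0}.
\end{proof}

\begin{proposition}\label{prop:ue}
The shift on $Y$ is uniquely ergodic and has no fixed point.
\end{proposition}

\begin{proof}
Let $k\to\infty$ through $k\equiv0$. For each $g$ the norms $\norm{U_{k,g}}_2$ are bounded, by \ref{a}. Dominated convergence gives $P_k(D_k)=\E D_k\to0$.

By \eqref{eq:PM}, $\rho_k\circ\sigma^m>0$ holds $P_k^\calM$-almost surely for each $m\in\calM$, and $\calM$ meets $[0,40n_kd_k]$. Hence the set
\[
\{x\in\calA^\Z:\ \sigma^tx\notin A_k\text{ for some }|t|\le45n_kd_k\}
\]
has $P_{k+1}$-probability one. Its indicator is $d_{k+1}$-local, so it is a closed set of full $\mu$-measure, and it contains $Y$. For every $x\in Y$ we thus find times $s_k=O(d_k)$ with $D_k(\sigma^{s_k}x)\to0$. This means that
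\[
\frac1{d_k}\sum_{|t-s_k|\le d_k/2}g(\sigma^tx)\longrightarrow\mu(g)\qquad\text{for every }g\in\calG .
\]
Let $\nu$ be an ergodic probability on $Y$, and take $x$ generic for $\nu$ in both time directions. The displayed sum is a sum or difference of two Birkhoff sums which start at time zero and have length $O(d_k)$. So the left side also tends to $\nu(g)$, and $\nu=\mu$. Since $|f_0|=1$ and $\mu(f_0)=0$, the measure $\mu$ is not a Dirac mass, and there is no fixed point.
\end{proof}

\begin{proposition}\label{prop:entropy}
If $q$ is large enough, then $h_\mu(\sigma)>h_*$.
\end{proposition}

\begin{proof}
Let $C\subset\calA^\Z$ be a cylinder of length $N$. If $d_k<N$, then the product in \eqref{eq:PM} has at most $3N/d_k$ factors, and each is bounded by $2+k^n$. Hence $P_{k+1}(C)\le(2+k^n)^{3N/d_k}P_k(C)$. If $d_k\ge N$, then $\mu(C)=P_k(C)$. Since $P_0(C)\le q^{-N}$,
\[
h_\mu(\sigma)\ge\log q-3\sum_{k\ge0}d_k^{-1}\log(2+k^n).
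\]
The series converges and does not depend on $q$.
\end{proof}

\section{Limit laws}\label{sec:limit}

In this section we prove \ref{c}. The first lemma needs an argument because $R$ may be less than four.

\begin{lemma}\label{lem:four}
If $f$ is a centred local function on $\calA^\Z$, then $\E(S_Nf)^4=O(N^2)$.
\end{lemma}

\begin{proof}
Let $F:=\prod_{j=1}^4f\circ\sigma^{s_j}$ with $s_1\le\dots\le s_4$, and put $a:=\max\{s_2-s_1,s_4-s_3\}$. For large $a$, take the largest $k$ with $3d_k<a$. Then $f$ is $d_k$-local, and $P_k(F)=0$ because the first or the last factor is independent of the others. Levels $l\ge k$ with $l\not\equiv1$ do not change the mean of $F$, since $p\ge4$. A level $l\equiv1$ changes it by $O(d_l^{-3})$, by \eqref{eq:error}. Hence $\E F=O((1+a)^{-3})$. At most $(2a+1)N^2$ ordered quadruples in $[0,N)$ have a given value of $a$, and we sum over $a$.
\end{proof}

For a local function $h$ on some $\calB_k^\Z$ and a centred local function $f$ on $\calA^\Z$, put
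\[
\Gamma(h,f):=\sum_{t\in\Z}\E[h\cdot f\circ\sigma^t].
\]
If both functions are $d_k$-local, then the terms with $|t|>3d_k$ vanish, by \eqref{eq:stable}.

\begin{lemma}\label{lem:amplify}
Let $k\equiv2$ and $(g,i)\in I_k$, and let $f$ be centred and $d_k$-local. Then
\[
\Gamma(h_{k+3,g,i+1},f)=n\,\Gamma(h_{k,g,i},f).
\]
\end{lemma}

\begin{proof}
The coordinates of $f\circ\sigma^t$ touch at most one of the sites $m+t_j$. Since $P_k(f)=0$ and $P_k(h_{k,g,i})=1$, independence gives
\[
P_k\bigl(f\circ\sigma^t\cdot\Pi_{g,i}\circ\sigma^m\bigr)=\sum_{j=1}^nP_k\bigl(f\circ\sigma^t\cdot h_{k,g,i}\circ\sigma^{m+t_j}\bigr).
\]
By \eqref{eq:stable}, the sum of the right side over $t$ is $n\Gamma(h_{k,g,i},f)$. Inserting this in \eqref{eq:u} and averaging over $\calM$, we obtain $\Gamma(u,f)=P_{k+1}(u)\,n\,\Gamma(h_{k,g,i},f)$.
\end{proof}

\begin{proposition}\label{prop:tails}
The system $(\sigma,\mu)$ satisfies \ref{c}.
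\end{proposition}

\begin{proof}
Let $f$ be centred and H\"older, with $\langle f,f\rangle>0$. Tightness follows from \ref{N:var}. Throughout the proof $k\equiv2$. Put
\[
V_k:=d_k^{-1/2}\sum_{|t|\le3d_k}f\circ\sigma^t .
\]
These variables are centred and bounded in $L^2$. Let $\tilde f_k$ be a centred $d_k$-local function with $|f-\tilde f_k|=O(\theta^{d_k})$ on $Y$. For fixed $i$, replacing $f$ by $\tilde f_k$ changes $V_{k+3i}$ by $o(1)$, uniformly on $Y$.

\step{1}{There are $g\in\calG$ and $c>0$ with $\liminf_k\E[h_{k,g,0}V_k]\ge c$.}
The local approximations $f'$ of \ref{N:holder} converge uniformly to $f$ and have bounded H\"older norms. By \ref{a} and dominated convergence, $\langle f',f\rangle\to\langle f,f\rangle$. A small perturbation of one of them gives $g_0\in\calG$ with $\langle g_0,f\rangle>0$. By \ref{a}, $\E[U_{k,g_0}V_k]\to\langle g_0,f\rangle$. Take $g:=\delta g_0$ with $\delta>0$ rational. Since $|\sin x-x|\le x^2$,
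\[
2\,\E[h_{k,g,0}V_k]=\E[\sin(\delta U_{k,g_0})V_k]\ge\delta\,\E[U_{k,g_0}V_k]-\delta^2\norm{U_{k,g_0}}_4^2\norm{V_k}_2 .
\]
The norms are bounded by Lemma~\ref{lem:four}, so a small $\delta$ works.

\step{2}{Put $x_i:=\frac c2(2p)^{i/\eps}$. If $\xi$ is a limit in law of a subsequence of $(V_k)$, then
\begin{equation}\label{eq:lower}
\E(\xi-x_i)^+\ge x_i\,e^{-C_gp^i}\qquad\text{for all }i\ge0 .
\end{equation}}
Fix $i$. For large $k$, the pairs $(g,0),\dots,(g,i)$ lie in $I_k$. Applying Lemma~\ref{lem:amplify} $i$ times to $\tilde f_k$ gives
\[
\E[h_{k+3i,g,i}V_{k+3i}]=\frac{n^i\,\Gamma(h_{k,g,0},\tilde f_k)}{\sqrt{\Lambda^id_k}}+o(1)=\Bigl(\frac n{\sqrt\Lambda}\Bigr)^i\,\E[h_{k,g,0}V_k]+o(1).
\]
By \eqref{eq:n} and Step 1, $\liminf_k\E[h_{k,g,i}V_k]\ge2x_i$. On the other hand, \eqref{eq:h} gives
\[
\E[h_{k,g,i}V_k]\le x_i+H_{g,i}\,\E(V_k-x_i)^+ .
\]
The $L^2$ bound on $V_k$ allows us to pass to the limit, and \eqref{eq:H} yields \eqref{eq:lower}.

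\step{3}{No limit point of $S_Nf/\sqrt N$ integrates $e^{|x|^\eps}$.}
Suppose that $S_Nf/\sqrt N$ converges along a subsequence to a law $\lambda$ which does. Let $k=k(N)$ be the largest $k\equiv2$ with $3d_{k+1}<N$. Then $N\le3d_{k+4}\le4\Lambda^2d_k$. Along a further subsequence, $V_k$ converges in law to some $\xi$. Up to $o(1)$, the function $V_k$ is $d_{k+1}$-local. Hence, by \eqref{eq:stable}, the pair $(V_k,V_k\circ\sigma^N)$ converges in law to a pair $(\xi,\xi')$ of independent copies. The identity
\[
V_k-V_k\circ\sigma^N=d_k^{-1/2}\bigl(S_Nf\circ\sigma^{-3d_k}-S_Nf\circ\sigma^{3d_k+1}\bigr)
\]
now gives, for $x>0$,
\[
\P(\xi-\xi'>4\Lambda x)\le2\lambda(\{|y|\ge x\})\le Ce^{-x^\eps}.
\]
If $a$ is a median of $\xi$, the left side is at least $\frac12\P(\xi>a+4\Lambda x)$. Therefore $\E(\xi-x)^+\le C'e^{-c'x^\eps}$ for some $C',c'>0$ and all $x>0$. Since $x_i^\eps$ is a constant multiple of $(2p)^i$, this contradicts \eqref{eq:lower} for large $i$.
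\end{proof}

Propositions~\ref{prop:mixing}, \ref{prop:ue}, \ref{prop:entropy} and~\ref{prop:tails} prove Theorem~\ref{thm:symbolic}.

\section{Smooth realisation}\label{sec:smooth}

The main result of this section is the following.

\begin{theorem}\label{thm:realise}
Let $\calA$ be a finite alphabet with at least four letters, whose involution has no fixed point, and let $Y\subset\calA^\Z$ be a nonempty $J$-invariant subshift of reduced sequences. Let $M$ be a closed connected manifold with $\dim M\ge4$ and $\chi(M)=0$. There are a $\calC^\infty$ diffeomorphism $T$ of $M$ and a H\"older embedding $\kappa:Y\to M$ such that $T\circ\kappa=\kappa\circ\sigma$ and every $T$-invariant probability is carried by $\kappa(Y)$.
\end{theorem}

We write $m:=\dim M-1\ge3$ and $\T:=\R/2\Z$, with coordinate $s$. A point is \emph{recurrent} if it belongs to its own $\omega$-limit set.

\subsection{A reversible suspension}
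We recall the classical coding of geodesics on a Schottky surface (see \cite{Se} and \cite[Chapter IV]{Da}). Let $U$ be a sphere with $\#\calA/2+1$ holes, with a complete hyperbolic metric whose ends are funnels. Cut it into a simply connected region along $\#\calA/2$ disjoint geodesics, with no common endpoints at infinity. Label the two directions of crossing each cut by a pair $a,\bar a$. Every reduced sequence $x$ is the sequence of crossings of a unique bounded geodesic. Let $\kappa(x)\in T^1U$ be its tangent vector at the crossing $x_0$. Then $\kappa$ is a H\"older embedding which conjugates $\sigma$ to the first return map. If $\iota$ sends each vector to its opposite, then $\kappa\circ J=\iota\circ\kappa$. The union $K$ of the geodesic orbits through $\kappa(Y)$ is compact and $\iota$-invariant.

We normalise the return time $\tau$. It is smooth near $\kappa(Y)$ on the transversal formed by the vectors based on the cuts. Fix $0<\delta<1/\max_{\kappa(Y)}\tau$. Add to the constant $\delta$ a nonnegative smooth function, supported in a thin flow box over this transversal, whose integral along the orbit segment starting at each point of $\kappa(Y)$ is $1-\delta\tau$. The resulting function $u>0$ has integral one between consecutive returns in $K$, and so has $(u+u\circ\iota)/2$. Divide the geodesic vector field by the latter function.

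Finally, put $H:=T^1U\times\R^{m-3}$, identify $T^1U$ with $T^1U\times\{0\}$, extend $\iota$ and the field trivially, and multiply the field by an $\iota$-invariant cutoff equal to one near $K$. We obtain a compactly supported vector field $A$ on $H$ with $\iota_*A=-A$, whose flow on $K$ is the suspension of $(Y,\sigma)$ with roof one.

\begin{lemma}\label{lem:block}
There are a bounded open set $O_1\subset\R^m$, a nonempty compact set $\Sigma\subset O_1$, a smooth vector field $V$ on $O_1\times\T$, a compact $V$-invariant set $Z$, and a diffeomorphism
\[
\Theta:(O_1\setminus\Sigma)\times\T\longrightarrow(O_1\times\T)\setminus Z
\]
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Off $Z$ we have $V=r\,\Theta_*\partial_s$, with $r$ smooth and positive. Outside a compact subset of $O_1\times\T$ we have $\Theta=\operatorname{id}$ and $r=1$.
\item $H$ embeds smoothly in $O_1\times\T$ in such a way that $K\subset Z$ and $V=A$ on $K$. Every recurrent point of $Z$ lies in $K$.
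\end{enumerate}
\end{lemma}

\begin{proof}
An orthonormal frame identifies $H$ with $U\times\T\times\R^{m-3}$, with $\iota(u,\alpha,v)=(u,\alpha+1,v)$. As $U$ is planar, the quotient $H/\iota=U\times(\R/\Z)\times\R^{m-3}$ is diffeomorphic to a bounded open set $O_1\subset\R^m$. Let $\Sigma:=K/\iota$. Consider the mapping torus of $\iota$, that is, $H\times\R$ with $(y,t+1)$ identified with $(\iota y,t)$. The map
\[
(u,\alpha,v,t)\longmapsto\bigl((u,\alpha\bmod1,v),\ \alpha+t\bmod2\bigr)
\]
is a diffeomorphism from it to $O_1\times\T$. It takes $\partial_t$ to $\partial_s$, and the mapping torus of $\iota|_K$ to $\Sigma\times\T$. We work in the mapping torus, with $|t|\le\frac12$, and embed $H$ as the level $t=0$.

Let $\beta$ be an even bump function supported in $(-\frac12,\frac12)$, with $\beta(0)=1$. Let $r\ge0$ be a smooth function which vanishes exactly on $K\times\{0\}$, equals one outside a compact subset of $H\times(-\frac12,\frac12)$, and satisfies $r(\iota y,-t)=r(y,t)$. Define
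\[
V:=\beta(t)A+r\,\partial_t .
\]
The map $(y,t)\mapsto(\iota y,-t)$ takes $V$ to $-V$.

Let $y\notin K$. The orbit through $(y,0)$ crosses the level $t=0$ transversally, and $r$ is bounded below on $\{|t|\ge\delta\}$ for each $\delta>0$. So the orbit reaches every level $t\in[-\frac12,\frac12]$, at a point which we call $\Theta(y,t)$. If $\Theta(y,\frac12)=(y',\frac12)$, then the reversing symmetry gives $\Theta(\iota y,-\frac12)=(\iota y',-\frac12)$. Thus $\Theta$ respects the identification. It is smooth across $t=\pm\frac12$, because $V=\partial_t$ near these levels. It is injective by uniqueness of solutions, a local diffeomorphism by transversality, and the identity for $y\notin\operatorname{supp}A$. Also $\Theta_*\partial_t=V/r$.

The image of $\Theta$ is an open union of closed orbits. Its complement $Z$ is therefore invariant and compact. An orbit in $Z$ outside the invariant set $K\times\{0\}$ never meets the level $t=0$. Along it the coordinate $t$, taken in $(0,1)$, is strictly increasing, so it is not recurrent.
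\end{proof}

\subsection{The plug}
We denote the points of $\R^m\times\R$ by $(y,\theta)$.

\begin{proposition}\label{prop:plug}
There are a smooth vector field $W$ on $\R^m\times\R$, equal to $\partial_\theta$ outside a compact subset of $\{|y|<7,\ |\theta|<9\}$, and disjoint closed balls $B_1,B_2\subset\{|y|<7\}$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{P1} If $y\in B_1$, then the orbit of $(y,-9)$ never reaches the level $\theta=9$.
\item\label{P2} If the orbit of $(y,-9)$ reaches $(y',9)$, then either $y'=y$ or both $y$ and $y'$ lie in $B_2$.
\item\label{P3} $H$ embeds smoothly in $\{|y|<7,\ |\theta|<9\}$ in such a way that $W=A$ on $K$. Every recurrent point of $W$ lies in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $y=(z,v)\in\mathbb C\times\R^{m-2}$, and let
\[
\mathcal R_s(z,v):=(e^{i\pi s}z,v),\qquad Q(z,v):=(\bar z,-v_1,v_2,\dots,v_{m-2}).
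\]
Then $Q$ is an involution and $Q\mathcal R_sQ=\mathcal R_{-s}$. Since $Q\in SO(m)$, we have $Q=e^L$ for a skew-symmetric matrix $L$. Polar coordinates identify $\{z\ne0\}\subset\R^m\times\R$ with $O\times\T$, where $O\subset\R^m$ is the open half-space of triples $(|z|,v,\theta)$. The involution $(y,\theta)\mapsto(Qy,-\theta)$ descends to $O$. In this proof, a subset of $O$ or a function on $O$ is called \emph{even} if it is invariant under this involution. Let
\[
\Omega:=\{|y|<5,\ 1<|\theta|<5\}\cup\{|y|<1,\ |\theta|<5\}\subset O .
\]

\step{1}{We choose the set on which the vertical motion stops.}
In the half-plane $\{v=0\}\subset O$, consider the polygonal arc through the points $(|z|,\theta)=(4,-3)$, $(\frac12,-3)$, $(\frac12,3)$, $(4,3)$. Thicken it to an even, smoothly embedded closed $m$-ball $S_0\subset\Omega$.

The set $\Sigma$ of Lemma~\ref{lem:block} lies in a round closed ball whose boundary contains a point $o\in\Sigma$. By a similarity, we make this ball very small and externally tangent to $S_0$ at $o$, in the region $|y|<1$. We may therefore assume that
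\[
\Sigma\cap S_0=\{o\}\subset\partial S_0,\qquad\overline{O_1}\subset\Omega\cap\{|y|<1\}.
\]
Put $S:=S_0\cup\Sigma$. Choose an even smooth function $b$, compactly supported in $\Omega$ and equal to one on an open set $O_2\supset S_0\cup\overline{O_1}$. Choose also a smooth function $\gamma\ge0$ on $O$ which vanishes exactly on $S$, equals one outside a compact subset of $\Omega$, and is even on $\{|y|\ge2\}$. We take it of the form
\begin{equation}\label{eq:gamma}
\gamma=\gamma_0+\sum_{k\ge1}\delta_k\gamma_k .
\end{equation}
Here $\gamma_0\ge0$ is even, vanishes near $S$, and equals one outside a compact subset of $\Omega$. The $\gamma_k\ge0$ are bump functions which are positive on sets covering $\{\gamma_0=0\}\setminus S$. Their supports avoid $S$ and lie in a fixed compact subset of $\Omega$, and each $\gamma_k$ is either even or supported in $\{|y|<2\}$. Any numbers $\delta_k>0$ which decrease fast enough will do.

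\step{2}{We construct a field $W_0$ which satisfies \ref{P1} and \ref{P2}.}
Let $\beta$ be a bump function supported in $(-1,1)$, with integral one. Let $\zeta$ be smooth, equal to zero on $[0,1]\cup[6,\infty)$ and to one on $[2,5]$. Regard $b$ and $\gamma$ as rotation-invariant functions on $\R^m\times\R$, and define
\[
W_0:=\gamma\,\partial_\theta+b\,\partial_s+\bigl(\beta(\theta)-\beta(\theta+7)\bigr)\zeta(|y|)\,Ly .
\]
The last term is horizontal and vanishes on $\Omega\times\T$. The function $|y|$ is constant along orbits. The set $S\times\T$ is invariant, and $\theta$ increases strictly along every orbit outside it.

Let $B_2:=\{|y|\le2\}$, and consider an orbit which goes from $(y,-9)$ to the level $\theta=9$. If $y\in B_2$, it ends over $B_2$. If $|y|\ge5$, it undergoes only the rotations $e^{-\zeta L}$ and $e^{\zeta L}$, which cancel. If $2\le|y|\le5$, it undergoes successively $Q$, $\mathcal R_a$, $Q$ and $\mathcal R_{a'}$, where
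\[
a=\int_{-5}^{-1}\frac b\gamma(Qy,\theta)\,d\theta,\qquad a'=\int_1^5\frac b\gamma(y,\theta)\,d\theta .
\]
Since $b/\gamma$ is even on $\{|y|\ge2\}$, we have $a=a'$, and $\mathcal R_aQ\mathcal R_aQ$ is the identity. This proves \ref{P2}.

Let $B_1$ be a ball centred at $(z,v)=(3,0)$, so small that it misses $B_2$ and that $\gamma$ vanishes on $B_1\times\{-3\}$. As $QB_1=B_1$, an orbit which enters over $B_1$ never reaches the level $\theta=-3$. This proves \ref{P1}.

\step{3}{We replace $S\times\T$ by $Z$.}
The set $S_0\setminus\{o\}$ is closed in $O\setminus\Sigma$, and it is a submanifold of codimension zero diffeomorphic to a closed half-space. Adding a thin outer collar gives an open embedding
\[
e:\R^{m-1}\times(-2,\infty)\to O\setminus\Sigma\qquad\text{with}\quad e\bigl(\R^{m-1}\times[0,\infty)\bigr)=S_0\setminus\{o\},
\]
whose image is relatively compact in $O_2$, and such that $e(\R^{m-1}\times[-1,\infty))$ is closed in $O\setminus\Sigma$. In the last coordinate, apply a diffeomorphism $(-2,0)\to(-2,\infty)$ which is the identity on $(-2,-1]$. Extended by the identity, this gives a diffeomorphism $\psi:O\setminus S\to O\setminus\Sigma$.

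Extend $\Theta$ by the identity, $r$ by one and $V$ by $\partial_s$. Then $\Xi:=\Theta\circ(\psi\times\operatorname{id})$ extends to a diffeomorphism
\[
\Xi:\R^{m+1}\setminus(S\times\T)\longrightarrow\R^{m+1}\setminus Z,
\]
equal to the identity outside a compact subset of $O_2\times\T$. Define $W:=r\,\Xi_*W_0$ off $Z$, and $W:=V$ on $Z$.

We check that $W$ is smooth. On $O_2\times\T$ we have $W_0=\partial_s+\gamma\partial_\theta$, and $\psi\times\operatorname{id}$ preserves $\partial_s$. By Lemma~\ref{lem:block} and \eqref{eq:gamma},
\[
W=V+r\,\Xi_*(\gamma_0\partial_\theta)+\sum_{k\ge1}\delta_k\,r\,\Xi_*(\gamma_k\partial_\theta)\qquad\text{on }(O_2\times\T)\setminus Z .
\]
Each field $r\,\Xi_*(\gamma_k\partial_\theta)$, $k\ge0$, vanishes near $Z$ and so extends smoothly by zero. For $k\ge1$ it has compact support. None of these fields depends on the numbers $\delta_k$. We choose $\delta_k$ so small that the $k$-th term has $\calC^k$ norm at most $2^{-k}$. The series then converges in $\calC^\infty$, and the right side equals $V$ on $Z$. Hence $W$ is smooth and leaves $Z$ invariant.

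The map $\Xi$ takes oriented orbits of $W_0$ to oriented orbits of $W$, so \ref{P1} and \ref{P2} hold for $W$. Off $Z$, the continuous function $\theta\circ\Xi^{-1}$ increases strictly along orbits. Every recurrent point is thus in $Z$, and \ref{P3} follows from Lemma~\ref{lem:block}.
\end{proof}

\subsection{Insertion of the plug}
Since $M$ is connected and $\chi(M)=0$, there is a smooth vector field $X_0$ on $M$ without zeros. A \emph{transversal} is a smoothly embedded closed $m$-disc transverse to $X_0$.

\begin{lemma}\label{lem:disc}
There is a transversal $\calD$ whose interior contains disjoint transversals $\calD_1$ and $\calD_2$ with the following properties. Every forward orbit of $X_0$ meets $\calD_1$, and every forward orbit which starts in $\calD_2$ meets $\calD_1$ before returning to $\calD_2$.
\end{lemma}

\begin{proof}
We first show that finitely many disjoint transversals always lie in the interior of a single one. Their complement is connected. So two of them can be joined by an embedded arc $c$ which leaves each through its boundary, runs initially inside a slight enlargement of it, and otherwise avoids all the discs. Since $m\ge2$, a generic such arc is nowhere tangent to $X_0$. Along $c$, choose a one-form $\alpha$ with $\alpha(X_0)=1$ and $\alpha(c')=0$, whose kernel is tangent to the enlarged discs near the ends. This is possible because these conditions are convex. A thin band along $c$, tangent to $\ker\alpha$ and contained in the enlarged discs near the ends, is transverse to $X_0$. The two discs and the band form a single disc, whose corners we round outwards. Repeating this and enlarging slightly proves the claim.

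Next, we find finitely many disjoint transversals which together meet every forward orbit, as in \cite{W}. Compactness gives a finite family with this property which may not be disjoint, and we treat its members in turn. Each point of the next disc $D$ is carried off the discs already chosen by the flow for an open dense set of small positive times. Cover $D$ by finitely many small discs in an enlargement of $D$, and flow them for distinct such times. The new discs miss the old ones. They also miss each other, since they lie at different levels of a flow box.

Let $\calD_1$ be a transversal containing this family, and let $\calD_2$ be its image under the flow for a small negative time. Apply the claim once more to obtain $\calD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
By the disc theorem \cite[Chapter 8]{Hi}, some diffeomorphism from $\{|y|\le7\}$ to $\calD$ takes $B_1$ to $\calD_1$ and $B_2$ to $\calD_2$. After multiplying $X_0$ by a positive constant, we identify a thin flow box around $\calD$ with $\{|y|\le7,\ |\theta|\le9\}$, in such a way that $X_0=\partial_\theta$. Let $X$ equal $W$ in the box and $X_0$ elsewhere, and let $\Phi$ be its flow. We now regard $K$ and $\kappa(Y)$ as subsets of $M$.

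\step{1}{Every recurrent point of $\Phi$ lies in $K$.}
By Proposition~\ref{prop:plug}\ref{P3}, it suffices to show that every forward orbit eventually stays in the box. Suppose that one does not. Then it exits after each entry, so by \ref{P1} it never enters over $B_1$. By \ref{P2}, as long as it does not enter over $B_2$, its successive entries are those of a single orbit of $X_0$. Since that orbit meets $\calD_1$, there must be an entry over $B_2$. The following exit is also over $B_2$. From there our orbit again follows an orbit of $X_0$, and by Lemma~\ref{lem:disc} it enters over $B_1$ before it can return to $B_2$. This is a contradiction.

\step{2}{We define $T$.}
Take a smooth function $\eta\ge0$ on $M$ whose zero set is $\kappa(Y)$. Let $\Phi'$ be the flow of $\eta X$, and put
\[
T:=\Phi'_1\circ\Phi_1 .
\]
This is a $\calC^\infty$ diffeomorphism, and $T\circ\kappa=\kappa\circ\sigma$. For every $w\in M$ we have $T^Nw=\Phi_{t}w$ for some $t\ge N$. A point which is recurrent for $T$ is therefore recurrent for $\Phi$. By Step 1 and Poincar\'e recurrence, every $T$-invariant probability is carried by $K$.

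Each point of $K$ can be written uniquely as $\Phi_c(\kappa(x))$ with $x\in Y$ and $0\le c<1$. The map $\Phi_1$ preserves the coordinate $c$. The map $\Phi'_1$ fixes the points with $c=0$, and it moves every other point of $K$ strictly forward inside its orbit segment $\{0<c<1\}$. Thus $c\circ T\ge c$ on $K$, with equality only on $\kappa(Y)$. Integrating this inequality shows that every $T$-invariant probability is carried by $\kappa(Y)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}
Let $(Y,\mu)$ be given by Theorem~\ref{thm:symbolic}, and let $\kappa:Y\to M$ be any H\"older embedding with $T\circ\kappa=\kappa\circ\sigma$. H\"older functions on $M$ pull back boundedly to H\"older functions on $Y$. The locally constant function $f_0\circ\kappa^{-1}$ extends to a smooth function on $M$. Hence $(T,\kappa_*\mu)$ satisfies \ref{a}--\ref{c}, and its entropy exceeds $h_*$.

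\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $h_*>\max\varphi-\min\varphi$. We use the realisation of Lin and Tian \cite[Lemma 3.1 and Proposition 3.3]{LT}, in the form given in Step~1 of the proof of \cite[Theorem 8.5]{C}. For a subshift $Y$ without fixed points and a compact manifold $M$ with $\dim M\ge3$, it provides a $\calC^\infty$ diffeomorphism $T$ and a H\"older embedding $\kappa$ with $T\circ\kappa=\kappa\circ\sigma$, such that every invariant probability is carried by $\kappa(Y)\cup\operatorname{Fix}(T)$.

In our case every invariant probability is a convex combination of $\kappa_*\mu$ and a probability on $\operatorname{Fix}(T)$. The affine functional $\nu\mapsto h_\nu(T)+\nu(\varphi)$ exceeds $h_*+\min\varphi>\max\varphi$ at the former, and is at most $\max\varphi$ at the latter. So $\kappa_*\mu$ is the unique equilibrium state.
\end{proof}

To exclude dimensions one and two in Theorem~\ref{thm:B} we use an elementary lemma. For smooth measures, compare \cite{DKRH}.

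\begin{lemma}\label{lem:exponent}
Let $T$ be a $\calC^1$ diffeomorphism of a closed connected manifold, and let $\mu$ be an invariant probability which is exponentially mixing of order two and is not a Dirac mass. Then $\mu$ has a positive and a negative Lyapunov exponent.
\end{lemma}

\begin{proof}
The hypotheses also hold for $T^{-1}$, so it is enough to find a positive exponent. Suppose there is none. Let $D:=\dim M$, let $c$ be the rate in \eqref{eq:mixing} for $s=2$ and Lipschitz functions, and fix $0<\delta<c/(3D+6)$. Choose $l$ with $\int\log^+\norm{DT^l}\,d\mu<\delta l$. Apply Birkhoff's theorem to the ergodic map $T^l$, and use the uniform continuity of $DT^l$. For almost every $x$ and all large multiples $N$ of $l$, this gives
\[
T^NB(x,r)\subset B(T^Nx,e^{-\delta N}),\qquad\text{where }r:=e^{-3\delta N}.
\]
For almost every $x$ we also have $\mu(B(x,r/2))\ge r^{D+1}$ when $r$ is small. Let $g:=(1-\dist(\cdot,x)/r)^+$ and $h:=\dist(\cdot,T^Nx)$. As $\mu$ is not a Dirac mass, $\mu(h)\ge c_0$ for some $c_0>0$ independent of $N$. Therefore
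\[
\tfrac12r^{D+1}(c_0-e^{-\delta N})\le\mu(g)\mu(h)-\mu(g\cdot h\circ T^N)\le Ce^{-cN}/r,
\]
which is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorems~\ref{thm:symbolic} and~\ref{thm:realise} show that \ref{B1} implies \ref{B2}. If \ref{B2} holds, then the only invariant probability is the equilibrium state of every potential, and $f_0$ fails the CLT. This gives \ref{B3}.

Let $T$ be as in \ref{B3}. Its entropy map is upper semicontinuous \cite{N}, so each ergodic measure is an equilibrium state of some continuous potential \cite{Je}. On a periodic orbit, every centred observable has bounded Birkhoff sums and satisfies the degenerate CLT. Hence $T$ has no periodic point. By Fuller's theorem \cite{F}, a homeomorphism of a closed manifold of nonzero Euler characteristic has a periodic point, so $\chi(M)=0$. Lemma~\ref{lem:exponent} applies to the measure of maximal entropy of $T$, and it rules out dimension one. In dimension two it shows that this measure is hyperbolic, and then $T$ has periodic points by Katok's theorem \cite{Ka}. Since $\dim M\ne3$, we obtain \ref{B1}.
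\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} B.~Bassols Cornudella and M.~M. Castro, \emph{Finite-order exponential mixing does not imply the central limit theorem}, arXiv:2610.17162 (2026).

\bibitem{BCL} F.~B\'eguin, S.~Crovisier and F.~Le Roux, \emph{Construction of curious minimal uniquely ergodic homeomorphisms on manifolds: the Denjoy--Rees technique}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 251--308.

\bibitem{BG} M.~Bj\"orklund and A.~Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. \textbf{141} (2020), 457--482.

\bibitem{BP} R.~C. Bradley and A.~R. Pruss, \emph{A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem}, Stochastic Process. Appl. \textbf{119} (2009), 3300--3318.

\bibitem{Br} F.~E. Browder, \emph{On the iteration of transformations in noncompact minimal dynamical systems}, Proc. Amer. Math. Soc. \textbf{9} (1958), 773--780.

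\bibitem{C} M.~M. Castro, \emph{Finite-order exponential mixing does not imply the central limit theorem for unique equilibrium states}, arXiv preprint, November 2026.

\bibitem{Da} F.~Dal'Bo, \emph{Geodesic and Horocyclic Trajectories}, Universitext, Springer, 2011.

\bibitem{DDKN} D.~Dolgopyat, C.~Dong, A.~Kanigowski and P.~N\'andori, \emph{Flexibility of statistical properties for smooth systems satisfying the central limit theorem}, Invent. Math. \textbf{230} (2022), 31--120.

\bibitem{DKRH} D.~Dolgopyat, A.~Kanigowski and F.~Rodriguez Hertz, \emph{Exponential mixing implies Bernoulli}, Ann. of Math. \textbf{199} (2024), 1225--1292.

\bibitem{F} F.~B. Fuller, \emph{The existence of periodic points}, Ann. of Math. \textbf{57} (1953), 229--230.

\bibitem{HK} F.~Hahn and Y.~Katznelson, \emph{On the entropy of uniquely ergodic transformations}, Trans. Amer. Math. Soc. \textbf{126} (1967), 335--360.

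\bibitem{Hi} M.~W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{HL} A.~E. Holroyd and T.~M. Liggett, \emph{Finitely dependent coloring}, Forum Math. Pi \textbf{4} (2016), e9; arXiv:1403.2448.

\bibitem{Ja} S.~Janson, \emph{Some pairwise independent sequences for which the central limit theorem fails}, Stochastics \textbf{23} (1988), 439--448.

\bibitem{Je} O.~Jenkinson, \emph{Every ergodic measure is uniquely maximizing}, Discrete Contin. Dyn. Syst. \textbf{16} (2006), 383--392.

\bibitem{Ka} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{Ku} K.~Kuperberg, \emph{A smooth counterexample to the Seifert conjecture}, Ann. of Math. \textbf{140} (1994), 723--732.

\bibitem{LT} W.~Lin and X.~Tian, \emph{Realizing prescribed entropy functions by smooth diffeomorphisms of closed manifolds of dimension at least three}, arXiv:2608.15825 (2026).

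\bibitem{MO} A.~Maldonado and T.~A. O'Hare, \emph{Exponentially mixing SRB measures with exponential Pesin tails are exponentially mixing of all orders}, arXiv:2612.36292 (2026).

\bibitem{N} S.~E. Newhouse, \emph{Continuity properties of entropy}, Ann. of Math. \textbf{129} (1989), 215--235.

\bibitem{Se} C.~Series, \emph{Geometrical Markov coding of geodesics on surfaces of constant negative curvature}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 601--625.

\bibitem{W} F.~W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966), 529--536.

\end{thebibliography}

\end{document}
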